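\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\GL}{\operatorname{GL}}
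\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Larsen and Nguyen solved Waring's problem for unipotent groups over nonreal fields of
characteristic zero and over totally imaginary number rings. We solve it over every
Noetherian ring in which $-1$ is a sum of squares, in any characteristic and for
polynomial maps in any number of variables. The number of factors is independent of the
coefficients of the map, and one number serves for all totally imaginary number rings.

Over an arbitrary number ring, we prove that the conclusion of the Larsen--Nguyen theorem
holds if and only if it holds at each real place, and we give an explicit criterion for this.
We also show that over $\C[t]$, a complex polynomial family of invertible matrices through the
identity generates a group in boundedly many steps only if that group is unipotent.
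\end{abstract}

\title{Waring's problem for unipotent groups over Noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Waring's problem, settled by Hilbert \cite{Hi} in 1909, is to show that for each $d$ a bounded
number of $d$th powers suffices to represent every natural number. Kamke \cite{Ka} replaced
powers by polynomials, and Siegel \cite{Si} replaced $\Z$ by the integers of a number field.
Birch \cite{Bi} and Ramanujam \cite{Ra} found a bound in Siegel's problem which is independent
of the field; see \cite{Da} for recent improvements. For general commutative rings there are
results of Chinburg \cite{Ch1} and Vaserstein \cite{Va1,Va2}, covering for instance prime
exponents and finitely generated rings, but no bound holds for all rings when $d=4$, even if
signs are allowed \cite{Ch2}.

Larsen and Nguyen \cite{LN} posed the problem for a generating set of morphisms
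$f_1,\ldots,f_n$ from $\A^1$ to a unipotent group $G$. They proved that for some $M$, the set
\begin{equation}
\label{power}
(f_1(R)\cup\cdots\cup f_n(R))^M
\end{equation}
is all of $G(R)$ if $R$ is a nonreal field of characteristic $0$, and is a subgroup of finite
index if $R$ is the ring of integers of a totally imaginary field. Their $M$ depends on $R$
and on the $f_i$, and in the presence of a real place they need inverses. Later work has been
over $\Z$. Hu \cite{Hu} proved a theorem of Kamke type for Heisenberg groups. A circle method
for alternating products of values and their inverses was developed by Ionescu, Magyar, Mirek
and Szarek \cite{IMMS} in step two, and by Song \cite{So} in any step.

This paper examines how far the hypotheses of the Larsen--Nguyen theorem can be relaxed.
After preliminaries in \S2, we show in \S3 (Theorem~\ref{main}) that if $R$ is any Noetherian
ring in which $-1$ is a sum of squares, and $f$ is any unitriangular matrix of polynomials in
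$r$ variables, then $f(R^r)^M$ is a coset of a subgroup for all large $M$. It is the whole
group generated by $f(R^r)$ if $f(0)=1$. The condition on $-1$ is necessary. The threshold for
$M$ does not depend on the coefficients of $f$, and it can be taken to be the same for all
totally imaginary number rings, all fields of positive characteristic, and all the rings
$\F_q[t]$. The main step is the version with inverses, which we prove in \S4 for every
Noetherian ring. These arguments use no analytic number theory.

In \S5 we allow real places. Theorem~\ref{hasse} says that over any number ring, some set
\eqref{power} is a subgroup of finite index if and only if, for each real completion, some set
\eqref{power} is the whole group. It also describes this condition in terms of the
coefficients of the $\log f_i$. Here we use Siegel's theorem, but only for squares. In \S6 we
show that unipotence is necessary, by extending van der Kallen's theorem \cite{vdK} on
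elementary matrices over $\C[t]$ to all non-unipotent polynomial families with complex
coefficients.

Two things are not done here. We do not estimate $M$ numerically, and our constructions are
surely far from giving its least value. Also, when a real place does obstruct, we do not
describe the sets \eqref{power}, so that part of the question raised in \cite[\S1]{LN} is not
addressed.

\section{Positive words and generating sets}

Coefficient rings are commutative with $1$. We write $\cU_k$, $k\ge2$, for the group scheme of
upper unitriangular $k\times k$ matrices. A morphism $\A^r\to\cU_k$ over $R$ is an element of
$\cU_k(R[x_1,\ldots,x_r])$, and its \emph{degree} is the largest total degree of an entry.
Every unipotent group over a field embeds in some $\cU_k$.

For a non-empty subset $S$ of a group, $S^M$ is the set of products of exactly $M$ elements of
$S$, and $S^{-M}:=(S^M)^{-1}$. A word is \emph{positive} if it involves no inverses. We denote
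by $\langle S\rangle_0$ the normal subgroup of $\langle S\rangle$ consisting of the values of
words in $S$ with total exponent $0$. Thus $S^M\subseteq\langle S\rangle_0\,c^M$ for all
$c\in S$, and $\langle S\rangle_0=\langle S\rangle$ if $1\in S$.

We begin with a standard consequence of Mal'cev's positive laws \cite{Ma}.

\begin{lem}
\label{ore}
Let $\Pi$ be a submonoid of a nilpotent group $\Gamma$ which generates $\Gamma$ as a group.
For every finite $\Phi\subseteq\Gamma$ there exists $V\in\Pi$ with $\Phi V\subseteq\Pi$.
\end{lem}

\begin{proof}
Given $u_0,v_0\in\Pi$, put $u_{i+1}:=u_iv_i$ and $v_{i+1}:=v_iu_i$. By induction, $u_i$ and
$v_i$ agree modulo the $(i+1)$st term of the lower central series. Hence $u_0\Pi$ meets
$v_0\Pi$. So $\Pi^{-1}\Pi\subseteq\Pi\Pi^{-1}$, which gives $\Gamma=\Pi\Pi^{-1}$. If $V$ works
for $\Phi$ and $gV=uv^{-1}$ with $u,v\in\Pi$, then $Vv$ works for $\Phi\cup\{g\}$.
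\end{proof}

We will apply this in a finitely generated free nilpotent group, with $\Phi$ the set of words
of length at most $L$. The resulting identities preserve total exponent and remain valid under
substitution in any nilpotent group of the same or smaller class.

Next we need a noncommutative form of Hilbert's identity. Fix $m\ge2$ and let
$q(z):=z_1^2+\cdots+z_m^2$. A \emph{similitude} is an element of $\R_{>0}\cdot\SO_m(\R)$.
The following lemma is a variant of the classical convexity proof of the identity in \cite{Hi}.

\begin{lem}
\label{design}
For each $D$ there exist similitudes $B_1=I,B_2,\ldots,B_l$ with integer entries such that
$\sum_i\phi(B_iz)\in\Z[q]$ for all $\phi\in\Z[z]$ of degree at most $D$.
\end{lem}

\begin{proof}
Let $\sigma(B)$ denote substitution by $B$ on the space of real polynomials of degree $\le D$
modulo polynomials in $q$, and let $W$ be the span of the $\sigma(B)$ as $B$ ranges over all
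similitudes. The $\SO_m$-invariant polynomials are the polynomials in $q$, so the average of
$\sigma$ over each $\lambda\SO_m(\R)$ is zero. A linear form on $W$ which is non-negative on
every $\sigma(B)$ therefore vanishes. As $\SO_m(\Q)$ is dense in $\SO_m(\R)$, there are
finitely many rational similitudes $C_i$ such that the $\sigma(C_i)$ generate $W$ as a convex
cone. For each positive integer $N$, multiplication by $\sigma(NI)$ is an automorphism of $W$,
so we may assume that the $C_i$ are integral.

The rational linear system $\sigma(I)+\sum c_i\sigma(C_i)=0$ has a non-negative real solution,
and hence a non-negative rational one. Clearing denominators and repeating matrices, we get
$\sum\sigma(B_i)=0$ with $B_1=I$. Finally, $\R[q]\cap\Z[z]=\Z[q]$, as one sees by setting
$z_2=\cdots=z_m=0$.
\end{proof}

We now iterate, much as Hu \cite{Hu} iterates symmetrization over permutations.

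\begin{prop}
\label{hilbert}
Given $m,d,k$, there exist integer matrices $A_1=I,A_2,\ldots,A_L$ such that for every ring $R$
and every $h\in\cU_k(R[z])$ of degree at most $d$,
$$h(A_1z)h(A_2z)\cdots h(A_Lz)\in\cU_k(R[q]).$$
\end{prop}

\begin{proof}
Apply Lemma~\ref{design} with $D=d(k-1)$, and define $h_0:=h$ and
$h_j(z):=h_{j-1}(B_1z)\cdots h_{j-1}(B_lz)$. Each $h_j$ is a product of unitriangular matrices
$h(Az)$, beginning with $h(z)$, so it has degree $\le D$. Suppose the first $j-1$
superdiagonals of $h_{j-1}$ have entries in $R[q]$. The same holds for $h_{j-1}(B_iz)$, since
$q(B_iz)$ is an integer multiple of $q$. An entry on a given superdiagonal of a product is the
sum of the corresponding entries of the factors, plus a polynomial in their entries on earlier
superdiagonals. So the first $j$ superdiagonals of $h_j$ have entries in $R[q]$, and $h_{k-1}$
is the required product.
\end{proof}

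\begin{lem}
\label{polar}
For each $d$ there is a positive integer $D$ such that for $1\le m\le d$, the vector with
$Dz_1\cdots z_m$ in position $m$ and $0$ elsewhere is a sum of vectors
$\pm(\ell,\ell^2,\ldots,\ell^d)$, where the $\ell$ are linear forms in $z_1,\ldots,z_m$ with
integer coefficients.
\end{lem}

\begin{proof}
By Vandermonde's determinant, there is $D'>0$ such that some integer combination of the vectors
$(ax,\ldots,(ax)^d)$, $1\le a\le d$, has $D'x^m$ in position $m$ and $0$ elsewhere. Now use
$$m!\,z_1\cdots z_m=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{m-|I|}\Bigl(\sum_{i\in I}z_i\Bigr)^m,$$
and take $D=d!D'$.
\end{proof}

Let $G$ be a unipotent group over a field $K$ of characteristic $0$, with Lie algebra $\fg$.
For morphisms $f_1,\ldots,f_n\colon\A^1\to G$ we write
\begin{equation}
\label{log}
\log f_i(x)=\sum_{m=0}^dx^m\xi_{i,m},\qquad \xi_{i,m}\in\fg.
\end{equation}
The $f_i$ are \emph{generating} if the $\xi_{i,m}$ with $m\ge1$ span $\fg/[\fg,\fg]$, or
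equivalently generate $\fg$. This agrees with the definition in \cite{LN}, by the criterion in
\S2 of that paper. Morphisms over a number ring are generating if they are generating over its
field of fractions.

\begin{lem}
\label{index}
Let $f_1,\ldots,f_n$ be generating. Then $\langle f_1(K)\cdots f_n(K)\rangle_0=G(K)$. If $K$ is
a number field with ring of integers $\cO$, and the $f_i$ are $\cO$-morphisms to a closed
subgroup scheme $\cG\subseteq\cU_k$ with generic fiber $G$, then
$\langle f_1(\cO)\cdots f_n(\cO)\rangle_0$ has finite index in $\cG(\cO)$.
\end{lem}

\begin{proof}
Let $R$ be $K$ or $\cO$, let $\Gamma$ be the group in question, and let
$G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series. The image of $\Gamma$ in
$(G/G_2)(K)$ contains $\sum_{m\ge1}x^m\xi_{i,m}$ for all $x\in R$, so by Lemma~\ref{polar} it
contains $DR\xi_{i,m}$ for $m\ge1$. Taking commutators, we see that the image of
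$\Gamma\cap G_j(K)$ in $(G_j/G_{j+1})(K)$ contains $D^jR\xi$ for every bracket $\xi$ of $j$ of
these elements. If $R=K$, this image is everything. If $R=\cO$, it has finite index in the
image of $\cG(\cO)\cap G_j(K)$, since every subgroup of $\cU_k(\cO)$ is finitely generated.
\end{proof}

\section{The unipotent Waring problem over nonreal rings}

\begin{defn}
A ring $R$ is \emph{nonreal} if $-1$ is a sum of squares in $R$, and its \emph{level} is then
the least number of squares required. We say $R$ has \emph{embedding dimension at most $e$} if
$\dim_{R/\fm}\fm/\fm^2\le e$ for every maximal ideal $\fm$.
\end{defn}

There is no condition on the characteristic; every $\F_p$-algebra has level at most $2$.
Our main theorem is as follows.

\begin{thm}
\label{main}
Let $R$ be a nonreal ring which is Noetherian or contains an infinite field. For all $r,d,k$
there exists $M_0$ such that for every $R$-morphism $f\colon\A^r\to\cU_k$ of degree at most
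$d$, the set $S:=f(R^r)$ satisfies
$$S^M=\langle S\rangle_0\,f(0)^M\qquad\text{for all }M\ge M_0.$$
In particular, $S^M=\langle S\rangle$ if $f(0)=1$. If $R$ is Noetherian of embedding dimension
at most $e$, then $M_0$ can be chosen to depend only on $r,d,k,e$ and the level. If $R$
contains an infinite field, it can be chosen to depend only on $r,d,k$ and the level.
\end{thm}

The proof has two ingredients. The first is Theorem~\ref{easier} below, which gives
$\langle S\rangle_0=S^NS^{-N}$ for an integer $N$ with the required uniformity. The second
removes the inverses.

\begin{prop}
\label{inverse}
If $R$ has level $s$, there exist $L=L(s,d,k)$ and $a_2,\ldots,a_L\in R$ such that every
$R$-morphism $h\colon\A^r\to\cU_k$ of degree at most $d$ satisfies
$$h(x)h(a_2x)\cdots h(a_Lx)=h(0)^L.$$
\end{prop}

\begin{proof}
Choose $b=(1,b_1,\ldots,b_s)\in R^{s+1}$ with $q(b)=0$. Apply Proposition~\ref{hilbert} over
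$R[x]$, with $m=s+1$, to $z\mapsto h(z_1x)$. The product obtained has the same value at $z=b$
as at $z=0$. We take $a_i$ to be the first coordinate of $A_ib$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c:=f(0)$. The morphism $f(x^{(1)})\cdots f(x^{(N)})$ from $\A^{rN}$ has degree at most
$d(k-1)$. Applying Proposition~\ref{inverse} to it, we get $S^{-N}c^{NL}\subseteq S^{N(L-1)}$.
For $M\ge NL$, therefore,
$$\langle S\rangle_0\,c^M=S^N(S^{-N}c^{NL})c^{M-NL}\subseteq S^M
\subseteq\langle S\rangle_0\,c^M.\qedhere$$
\end{proof}

A finite set of curves is handled by taking $f=f_1(x_1)\cdots f_n(x_n)$. With
Lemma~\ref{index}, this recovers the theorem of \cite{LN} for nonreal fields, with a bound
depending on the field only through its level. For number rings we obtain the following.

\begin{cor}
\label{uniform}
For all $n,d,k$ there exists $M$ with the following property. Let $\cO$ be the ring of integers
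of any totally imaginary number field, $\cG$ a closed subgroup scheme of $\cU_k$ over $\cO$,
and $f_1,\ldots,f_n\colon\A^1\to\cG$ a generating set of morphisms of degree at most $d$. Then
$(f_1(\cO)\cdots f_n(\cO))^M$ is a coset of a finite index subgroup of $\cG(\cO)$. If
$f_i(0)=1$ for all $i$, then $(f_1(\cO)\cup\cdots\cup f_n(\cO))^{nM}$ is that subgroup.
\end{cor}

\begin{proof}
The ring $\cO$ has embedding dimension at most $1$, and by a theorem of Peters \cite{Pe} its
level is at most $4$. Apply Theorem~\ref{main} and Lemma~\ref{index}.
\end{proof}

Three examples in $\bG_a=\cU_2$ explain the form of these statements. First, if $R$ is not
nonreal and $f(x)=x^2$, then $S^M$ contains $0$ and $1$ but not $-1$. So \emph{a Noetherian
ring satisfies the conclusion of Theorem~\ref{main} if and only if it is nonreal}. Second, if
$a$ is a positive integer and $f(x)=1+ax$ over $\cO$, then $S^M=M+a\cO$ is a group only when
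$a\mid M$. A bound independent of the coefficients must therefore allow cosets. Third, let
$R=\F_3[y_1,\ldots,y_e]$ and $f(x)=(x^3-x)^2$. Since $x^3-x$ has no constant term for $x\in R$,
the quadratic part of $f(x)$ has rank at most $1$. That of $f(y_1)+\cdots+f(y_e)$ has rank
$e$, so $M_0\ge e$. The dependence on $e$ is thus unavoidable, and the theorem fails for
$\F_3[y_1,y_2,\ldots]$.

\section{The easier unipotent Waring problem over Noetherian rings}

In this section $R$ need not be nonreal. We prove:

\begin{thm}
\label{easier}
Let $R$ be a ring which is Noetherian or contains an infinite field. For all $r,d,k$ there
exists $N$ such that for every $R$-morphism $f\colon\A^r\to\cU_k$ of degree at most $d$, the
set $S:=f(R^r)$ satisfies
$$\langle S\rangle_0=S^NS^{-N}.$$
If $R$ is Noetherian of embedding dimension at most $e$, then $N$ can be chosen to depend only
on $r,d,k,e$. If $R$ contains an infinite field, it can be chosen to depend only on $r,d,k$.
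\end{thm}

We work with a universal morphism. Let $\cH=\bigoplus\cH_j$ be the free associative ring on
symbols $X_\alpha$, $\alpha\in\N^r\setminus\{0\}$, where $X_\alpha$ has degree $|\alpha|$.
Put $X_0:=1$ and
$$E(x):=\sum_{\alpha\in\N^r}x^\alpha X_\alpha.$$
The coproduct $\Delta X_\alpha=\sum_{\beta+\gamma=\alpha}X_\beta\otimes X_\gamma$ makes $\cH$ a
connected graded Hopf algebra, and $\Delta E=E\otimes E$. For $r=1$ this is the algebra of
noncommutative symmetric functions with its universal curve, as in Ditters \cite{Di}. Let
$\fp_j\subseteq\cH_j$ be the group of primitive elements, those with
$\Delta v=v\otimes1+1\otimes v$.

For a ring $R$, let $\Gamma(R)$ be the group generated by the $E(x)$, $x\in R^r$, in
$\prod_j\cH_j\otimes R$. It is functorial in $R$. We write $g_j$ for the component of $g$ in
degree $j$. For $u\in R$, the map $\delta_u$ which multiplies $g_j$ by $u^j$ sends $E(x)$ to
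$E(ux)$, so it is an endomorphism of $\Gamma(R)$. Every $g\in\Gamma(R)$ satisfies
$\Delta g=g\otimes g$. Hence, if $g=1+g_j+\cdots$, where the dots stand for terms of higher
degree, then $g_j$ is primitive.

The theorem rests on three propositions.

\begin{prop}
\label{basechange}
The group $\fp_j$ is a direct summand of $\cH_j$, and for every ring $R$ the primitive elements
of $\cH_j\otimes R$ are the elements of $\fp_j\otimes R$.
\end{prop}

\begin{prop}
\label{words}
For each $w\ge1$ there is a non-constant monic $P\in\Z[t]$ with the following property. For
$1\le j\le w$ and each $v$ in a fixed basis of $\fp_j$, there is an element
$$V_v(t,y)=1+P(t)yv+\cdots\in\Gamma(\Z[t,y])$$
whose components in degrees $1,\ldots,w$ are all divisible by $P(t)$.
\end{prop}

\begin{prop}
\label{ideal}
Let $P\in\Z[t]$ be monic and non-constant, let $R$ be as in Theorem~\ref{easier}, and let $J$
be the ideal generated by $P(R)$. There exist $a,b$ such that $J=(P(t_1),\ldots,P(t_a))$ for
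some $t_i\in R$, and $R/J$ is a finite product of rings of order at most $b$. If $R$ is
Noetherian of embedding dimension at most $e$, then $a,b$ are bounded in terms of $P$ and $e$.
If $R$ contains an infinite field, we can take $a=b=1$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{easier}, assuming the propositions]
We first show that every $g\in\Gamma(R)$ agrees in degrees $\le w$ with a word in the $E(x)$
whose length is bounded in terms of $r,w,a,b$. In this paragraph we discard degrees above $w$.
If $R'$ has order at most $b$, then $\Gamma(R')$ has order at most some $B=B(r,w,b)$. As
$E(0)=1$, each of its elements has the form
$$E(x_1)E(x_1')^{-1}\cdots E(x_B)E(x_B')^{-1}.$$
Choosing the arguments in each factor of $R/J$ separately, we can write the image of $g$ in
$\Gamma(R/J)$ in the same form. After lifting the arguments to $R$, we may therefore assume
$g\equiv1\pmod J$. If $g=1+g_j+\cdots$, then $g_j\in\fp_j\otimes J$ by
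Proposition~\ref{basechange}, so $g_j=\sum_{v,i}P(t_i)y_{v,i}v$ with $y_{v,i}\in R$.
Multiplying $g$ by $\prod_{v,i}V_v(t_i,-y_{v,i})$ removes $g_j$ and preserves the congruence.
We do this for $j=1,\ldots,w$.

Now let $c:=f(0)$. The group $\langle S\rangle_0$ is generated by the elements
$c^m(f(x)c^{-1})c^{-m}$ with $m\in\Z$ and $x\in R^r$. Every subgroup of the free nilpotent
group of class $k-1$ on two letters is finitely generated, so there is $C=C(k)$ such that
$|m|\le C$ suffices. Thus $\langle S\rangle_0$ is generated by the values of
$$h:=\prod_{|m|\le C}c^mf(x^{(m)})c^{-m-1}.$$
This morphism has $(2C+1)r$ variables and degree at most $d(k-1)$, and $h(0)=1$. We form $\cH$
for this number of variables, and send $X_\alpha$ to the coefficient of $x^\alpha$ in $h$.
These coefficients are strictly upper triangular, so $\cH_j$ maps to zero for
$j>w:=d(k-1)^2$, and $E$ maps to $h$. By the first paragraph, every element of
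$\langle S\rangle_0$ is a word in $S$ of bounded length and total exponent $0$.
Lemma~\ref{ore} converts all such words to the form $uV^{-1}$, with $u$ and $V$ positive of the
same fixed length $N$.
\end{proof}

For the first two propositions we need generators of $\fp_j$ over $\Z$. Put
$\Psi_i:=(\partial_iE)E^{-1}\in\cH[[x]]$, where $\partial_i=\partial/\partial x_i$. Let $\fl$
be the smallest additive subgroup of $\cH$ which contains the coefficients of all the $\Psi_i$
and, with each $v$, the coefficients of $EvE^{-1}$. It is graded and consists of primitive
elements. The coefficient of $x^\alpha$ in $EvE^{-1}$ is the image of $v$ under the Hopf
adjoint action of $X_\alpha$, so $\fl$ is stable under the adjoint action of $\cH$.

\begin{lem}
\label{modp}
For every prime $p$, the image $\bar\fl$ of $\fl$ in $\bar\cH:=\cH\otimes\F_p$ is the whole
space $\fq$ of primitive elements of $\bar\cH$.
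\end{lem}

\begin{proof}
The adjoint action of $u\in\fq$ is $v\mapsto[u,v]$, so $\bar\fl$ is a Lie ideal of $\fq$. We
claim it is closed under $p$th powers. By Jacobson's formula, $(a+b)^p-a^p-b^p$ is, in any
associative $\F_p$-algebra, a combination of brackets of length $p$ in $a$ and $b$. Hence
$\fk:=\{v\in\bar\fl\mid v^p\in\bar\fl\}$ is a subgroup. Moreover, for
$B=\sum b_\alpha x^\alpha\in\bar\fl[[x]]$ we have
$B^p\equiv\sum b_\alpha^px^{p\alpha}$ modulo $\bar\fl[[x]]$. So $B^p\in\bar\fl[[x]]$ if and only
if $B\in\fk[[x]]$. If $v\in\fk$, then $(EvE^{-1})^p=Ev^pE^{-1}\in\bar\fl[[x]]$, and therefore
$EvE^{-1}\in\fk[[x]]$. As operators on $\bar\cH[[x]]$, we have
$\partial_i-\Psi_i=E\circ\partial_i\circ E^{-1}$, so
$$(\partial_i-\Psi_i)^p=0=\partial_i^p.$$
Each bracket of length $p$ in $\partial_i$ and $\Psi_i$ is left multiplication by an element of
$\bar\fl[[x]]$. Hence $\Psi_i^p\in\bar\fl[[x]]$, so $\Psi_i\in\fk[[x]]$. By the minimality of
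$\fl$, we get $\fk=\bar\fl$, as claimed.

Next we show that $\fq\subseteq\bar\fl\bar\cH$. The identity $Ev=(EvE^{-1})E$ shows that
$\bar\fl\bar\cH$ is a two-sided ideal. It contains the coefficients $\alpha_iX_\alpha$ of
$\partial_iE=\Psi_iE$, and so every $X_\alpha$ with $\alpha\notin p\N^r$. It is therefore enough
to show that no monomial $X_{p\beta_1}\cdots X_{p\beta_m}$ occurs in a primitive element. Let
$\mu_{\beta_1,\ldots,\beta_m}$ be the element of the graded dual algebra of $\bar\cH$ which
extracts the coefficient of $X_{\beta_1}\cdots X_{\beta_m}$. Evaluation at
$E(x^{(1)})\cdots E(x^{(l)})$ is a ring homomorphism on this dual algebra, given by
$$\mu_{\beta_1,\ldots,\beta_m}\mapsto
\sum_{i_1<\cdots<i_m}(x^{(i_1)})^{\beta_1}\cdots(x^{(i_m)})^{\beta_m}.$$
It is injective in degrees $\le l$. Taking $l$ large, we get
$\mu_{p\beta_1,\ldots,p\beta_m}=\mu_{\beta_1,\ldots,\beta_m}^p$. A product of two functionals
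of positive degree vanishes on $\fq$, so the inclusion follows.

Finally, we use two theorems of Milnor and Moore \cite[Theorems 6.11 and 4.4]{MM}, with degrees
doubled to avoid signs. The subalgebra $U$ generated by $\fq$ is the restricted enveloping
algebra of $\fq$, and $\bar\cH$ is a free left $U$-module with a basis containing $1$.
Projecting onto $U$, we obtain $\fq\subseteq\bar\fl U$. As $\bar\fl$ is a restricted ideal, $U$
maps to the restricted enveloping algebra of $\fq/\bar\fl$. This map kills $\bar\fl U$, while
its kernel on $\fq$ is exactly $\bar\fl$. So $\fq=\bar\fl$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{basechange}]
The group $\fp_j$ is the kernel of the map $v\mapsto\Delta v-v\otimes1-1\otimes v$ between free
abelian groups of finite rank. By Lemma~\ref{modp}, for each $p$ the kernel of its reduction is
the image of $\fp_j$. All its non-zero elementary divisors are therefore $1$, which proves the
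proposition.
\end{proof}

The lemma also shows that $(\fl\cap\cH_j)+p\fp_j=\fp_j$ for every $p$, so
\begin{equation}
\label{prim}
\fp_j\subseteq\fl.
\end{equation}
For $r=1$, Proposition~\ref{basechange} also follows from Hazewinkel's proof of the Ditters
conjecture \cite{Ha1}, and the integral primitive elements are studied in \cite{Ha2}.

Let $\Lambda$ be the ring obtained from $\Z[t]$ by inverting all monic polynomials.

\begin{lem}
\label{linear}
For each $j\ge1$ and $v\in\fp_j$ there exists $W_v(y)\in\Gamma(\Lambda[y])$ with $W_v(0)=1$ and
$W_v(y)=1+yv+\cdots$.
\end{lem}

\begin{proof}
We use induction on $j$. Let $T$ be the set of derivatives $g'(0)$, truncated above degree $j$,
of elements $g(y)\in\Gamma(\Lambda[y])$ with $g(0)=1$. Taking products and rescaling $y$, we
see that $T$ is a $\Lambda$-module. For $x\in\Lambda^r$, it is stable under conjugation by
$E(x)$. It also contains the truncation of $\Psi_i(x)$, which arises from
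$E(x+y\mathbf e_i)E(x)^{-1}$. The differences $t^a-t^b$, $a\ne b$, are units of $\Lambda$. By
interpolation on $\{1,t,t^2,\ldots\}^r$, a polynomial in $x$ with values in $T$ has its
coefficients in $T$. Hence $T$ contains the truncation of $\fl$, and $v\in T$ by \eqref{prim}.

So there is $g\in\Gamma(\Lambda[y])$ with $g\equiv1+yv\pmod{y^2}$ in degrees $\le j$. If
$g=1+g_i+\cdots$ with $i<j$, then $g_i\in\fp_i\otimes y^2\Lambda[y]$ by
Proposition~\ref{basechange}. We can remove $g_i$ by multiplying by elements $W_u(b)$ with
$u\in\fp_i$ and $b\in y^2\Lambda[y]$, and this does not change $g$ modulo $y^2$. Thus the
additive group
$$\mathcal L:=\{g_j\mid g=1+g_j+\cdots\in\Gamma(\Lambda[y])\}$$
contains an element $\phi(y)=yv+y^2v_2+\cdots+y^mv_m$ with $v_l\in\cH_j\otimes\Lambda$.

A unit $u\in\Lambda^\times$ acts on $\mathcal L$ by substituting $u^jy$ for $y$ and applying
$\delta_{u^{-1}}$. This multiplies the coefficient of $y^l$ by $u^{j(l-1)}$, and it makes
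$\mathcal L$ a module over the group ring $\Z[\Lambda^\times]$. For $l\ge2$, put $a:=j(l-1)$ and
$$\theta_l:=[t^a-1]-([t]-[1])^a\in\Z[\Lambda^\times].$$
Then $\theta_l$ fixes the coefficient of $y$ and multiplies that of $y^l$ by
$(t^a-1)^a-(t^a-1)^a=0$. Hence $yv=\theta_2\cdots\theta_m\phi\in\mathcal L$. If
$g(y)=1+yv+\cdots$ lies in $\Gamma(\Lambda[y])$, we take $W_v(y):=g(y)g(0)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{words}]
Write each of the finitely many $W_v$ concerned as a word in elements $E(a)$,
$a\in\Lambda[y]^r$. Choose a non-constant monic $Q\in\Z[t]$ which clears the denominators of all
these arguments $a$ and of all components of the $W_v$ in degrees $\le w$. For $v\in\fp_j$, put
$$V_v:=\delta_Q\bigl(W_v(Q^{w-j}y)\bigr)\in\Gamma(\Z[t,y]).$$
Then $V_v=1+Q^wyv+\cdots$. The components of $W_v$ of positive degree are divisible by $y$, so
for $j<i\le w$ the component of $V_v$ in degree $i$ is divisible by $Q^{i+w-j-1}$, and hence by
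$Q^w$. We take $P:=Q^w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ideal}]
If $R$ contains an infinite field, some value of $P$ is a unit. Suppose then that $R$ is
Noetherian. A domain on which $P$ vanishes identically has at most $\deg P$ elements. So $R/J$
is Artinian with finite residue fields, and is therefore finite. As $J$ is finitely generated,
only the uniformity remains to be proved. We may assume $e\ge1$.

Fix a non-zero value $c$ of $P$ on $\Z$, and let $\fm\supseteq J$ be maximal. Each element of
the local factor $R_\fm/J_\fm$ of $R/J$ generates a subring of order at most
$\nu:=|c|^{\deg P}$, so each nilpotent element has $\nu$th power zero. Hence
$\fm^{e\nu}R_\fm\subseteq J_\fm$. The order of $R/\fm^{e\nu+1}$ is at most some $b=b(P,e)$. By
the Chinese remainder theorem, there are $t_1,\ldots,t_b\in R$ representing every class modulo
$\fm^{e\nu+1}$ for every $\fm\supseteq J$. As $\fm^{e\nu+1}R_\fm\subseteq\fm J_\fm$, Nakayama's
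lemma shows that the $P(t_i)$ generate each such $J_\fm$.

It now suffices to find $u_0,\ldots,u_e$ such that every prime containing all the $P(u_i)$
contains $J$. Given $u_0,\ldots,u_{l-1}$, let $\fq_1,\ldots,\fq_h$ be those minimal primes over
$(P(u_0),\ldots,P(u_{l-1}))$ which do not contain $J$. The image of $\prod_{i'\ne i}\fq_{i'}$ in
the domain $R/\fq_i$ is a non-zero ideal, so it is either infinite or all of $R/\fq_i$. In both
cases it contains an element which is not a root of $P$. Adding lifts of these elements to the
ideals $\prod_{i'\ne i}\fq_{i'}$, we obtain $u_l$ with $P(u_l)\notin\fq_i$ for all $i$. By
induction, a prime containing $P(u_0),\ldots,P(u_l)$ but not $J$ has height greater than $l$.
Since $\dim R\le e$, we are done.
\end{proof}

\section{The unipotent Waring problem over arbitrary number rings}

In this section, $K$ is any number field and $\cO$ is its ring of integers. We fix a closed
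subgroup scheme $\cG$ of $\cU_k$ over $\cO$, with generic fiber $G$, and a generating set of
$\cO$-morphisms $f_1,\ldots,f_n\colon\A^1\to\cG$. We keep the notation \eqref{log}, and write
$S(R):=f_1(R)\cup\cdots\cup f_n(R)$.

\begin{defn}
\label{obstructed}
Given $w\in\Z_{>0}^n$, assign the symbol $\xi_{i,m}$, $m\ge1$, the weight $mw_i$, and assign a
bracket of such symbols the sum of their weights. We say $w$ is \emph{obstructed} at a real
place $v$ if there are a positive integer $a$ and a linear form $\lambda$ on $\fg\otimes_KK_v$
such that:
\begin{itemize}
\item[(1)] $\lambda$ vanishes on each $\xi_{i,m}$ of weight $>a$, and on each bracket of two or
more symbols which has weight $\ge a$;
\item[(2)] the polynomial $\sum_{mw_i=a}\lambda(\xi_{i,m})x_i^m$ is non-zero and is non-negative
on $\R^n$.
\end{itemize}
\end{defn}

\begin{thm}
\label{hasse}
The following are equivalent.
\begin{itemize}
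\item[(a)] For some $M$, $S(\cO)^M$ is a subgroup of finite index in $\cG(\cO)$.
\item[(b)] For some $M$, $S(K)^M=G(K)$.
\item[(c)] For each real place $v$ there exists $M$ with $S(K_v)^M=G(K_v)$.
\item[(d)] For each real place $v$, some $w\in\Z_{>0}^n$ is not obstructed at $v$.
\end{itemize}
\end{thm}

When $K$ is totally imaginary, (c) and (d) are vacuous, and we recover the integral theorem of
\cite{LN}. In general the answer is not determined by the abelianization of $G$. For example,
let $\cG=\cU_3$ over $\Z$, with matrix units $e_{ij}$, and let
$$f_1(x)=1+xe_{12}+x^me_{13},\qquad f_2(x)=1+xe_{23}+x^me_{13}.$$
For $m=2$, the vector $w=(1,1)$ is unobstructed. For $m=4$, every $w$ is obstructed, with
$a=4\max(w_1,w_2)$ and $\lambda$ the coefficient of $e_{13}$. The restriction to curves is also
needed: the polynomial $x^2((x^2-2y^2)^2-1)$ maps $\R^2$ onto $\R$ but is non-negative on $\Z^2$.

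For the proof we pass to a group with dilations. Let $\ff$ be the free nilpotent Lie algebra of
class $k-1$ over $K$ on generators $Y_{i,m}$, $1\le i\le n$, $1\le m\le d$. Let $F:=\exp\ff$,
let $\pi\colon F\to G$ be the surjection given by $Y_{i,m}\mapsto\xi_{i,m}$, and let
$Z=\exp\fz$ be its kernel. Choose lifts $Y_{i,0}\in\ff$ of the $\xi_{i,0}$, and put
$$\tilde f_i(x):=\exp\sum_{m=0}^dx^mY_{i,m},\qquad g_i(x):=\exp\sum_{m=1}^dx^mY_{i,m}.$$
Let $\tilde S(R):=\bigcup\tilde f_i(R)$, $\Gamma:=\langle\tilde S(\cO)\rangle$, and
$K_\infty:=K\otimes_\Q\R$. We embed $F$ in some $\cU_{k'}$, and conjugate by a diagonal matrix
so that the $\tilde f_i$ have coefficients in $\cO$. By Lemma~\ref{index}, $\Gamma$ is then an
arithmetic subgroup of $F$. As $Z$ is unipotent, $\Gamma\cap Z(K)$ is cocompact in $Z(K_\infty)$.

For $\rho\in(K_\infty^\times)^n$, let $\delta_\rho$ be the automorphism of $F(K_\infty)$ given
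by $Y_{i,m}\mapsto\rho_i^mY_{i,m}$, $m\ge1$. All places below are archimedean, and
$\rho\to\infty$ means that every $|\rho_i|_v$ tends to infinity. In this limit
$\delta_\rho^{-1}$ contracts compact sets to $1$, and
\begin{equation}
\label{limit}
\delta_\rho^{-1}\tilde f_i(y)\to g_i(b)\qquad\text{if }y/\rho_i\to b.
\end{equation}
We call $\rho\in\cO^n$ a \emph{scale} if $|\rho_i|_v\ge1$ for all $i$ and $v$.

Now fix a real place $v$ and $w\in\Z_{>0}^n$. Grade $\ff\otimes K_v$ by giving $Y_{i,m}$ weight
$mw_i$, and let $\delta_t$ multiply the part of weight $a$ by $t^a$. Let $\fz^*$ be the span of
the lowest weight components of the elements of $\fz\otimes K_v$. Choose a basis of
$\fz\otimes K_v$ adapted to the filtration by lowest weight. If $\zeta$ runs over this basis and
$a$ is its lowest weight, the vectors $t^a\delta_t^{-1}\zeta$ converge to a basis of $\fz^*$ as
$t\to\infty$. Thus the ideals $\delta_t^{-1}(\fz\otimes K_v)$ converge to $\fz^*$. It follows
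that $Z^*_v:=\exp\fz^*$ is a normal subgroup of $F(K_v)$, and that it consists of all limits
$\lim_{t\to\infty}\delta_t^{-1}\nu(t)$ with $\nu(t)\in Z(K_v)$. Let $\Pi_v$ be the monoid
generated by the sets $g_i(K_v)$. A \emph{character} will mean a continuous homomorphism to $\R$.

We need one local and one global proposition.

\begin{prop}
\label{local}
If $w$ is obstructed at $v$, there is a non-zero character of $F(K_v)/Z_v^*$ which is
homogeneous for $\delta_t$ and non-negative on $\Pi_v$. Otherwise, $\Pi_vZ_v^*=F(K_v)$.
\end{prop}

\begin{prop}
\label{global}
Let $B\subset F(K_\infty)$ be compact. There exist an integer $M$, an element
$\omega\in F(K_\infty)$, and elements $\Omega(\rho)\in\Gamma$ indexed by the scales, such that
$\delta_\rho^{-1}\Omega(\rho)\to\omega$ as $\rho\to\infty$ and the following holds. If $R$ is
$\cO$ or $K$, if $\epsilon\in\Gamma\cap\delta_\rho B$, and if $x\in R$ satisfies
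$|x|_v\le|\rho_i|_v$ for all $v$, then $\tilde f_i(x)^{-1}\epsilon\,\Omega(\rho)$ is a product of
at most $M$ elements of $\tilde S(R)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{hasse}, assuming the propositions]
If (b) holds, the semialgebraic set $S(K_v)^M$ is dense, so it contains a dense open subset of
$G(K_v)$. Its square is then $G(K_v)$, which gives (c).

Assume (a) or (c), and fix a real place $v$. Then $S(R)^M$ is a group, where $R$ is $\cO$ or
$K_v$. So for each positive integer $t$, the inverse of $(f_1(t)\cdots f_n(t))^M$ lies in
$S(K_v)^M$. One sequence of indices works for infinitely many $t$, and hence, by the
Tarski--Seidenberg theorem, for all large real $t$. We may choose the arguments to be
semialgebraic functions of $t$. Such a function is eventually zero or asymptotic to a non-zero
multiple of a rational power of $t$ (see \cite{BCR}). Replacing $t$ by a power of itself, we
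obtain an identity
$$f_{i_1}(y_1(t))\cdots f_{i_l}(y_l(t))=1$$
in which all these exponents are integers, and each index $i$ occurs with an unbounded argument.
Let $w_i>0$ be the largest exponent among the $y_j$ with $i_j=i$, and put
$b_j:=\lim y_j(t)/t^{w_{i_j}}$. By \eqref{limit}, $\prod_jg_{i_j}(b_j)\in Z_v^*$. A homogeneous
character $\chi$ of $F(K_v)/Z_v^*$ which is non-negative on $\Pi_v$ must vanish on every factor.
Now $\chi(g_i(x))$ is a constant times a power of $x$, and for each $i$ some $j$ with $i_j=i$
has $b_j\ne0$. So $\chi=0$, and Proposition~\ref{local} gives (d).

Assume (d). Choose an unobstructed $w^{(v)}$ at each real place, and put $w^{(v)}:=(1,\ldots,1)$
at each complex place. Apply Proposition~\ref{global} to a compact neighborhood $B$ of $1$. At
real places $\Pi_vZ_v^*=F(K_v)$. At complex places the sets $g_i(\C)$ generate $F(\C)$ as a
monoid, by Theorem~\ref{main} and Lemma~\ref{index}. Since $g_i(0)=1$, we can combine the places
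and find
$$p=g_{i_1}(b_1)\cdots g_{i_l}(b_l),\qquad b_j\in K_\infty,$$
such that $\omega p$ lies in $Z_v^*$ at each real place and equals $1$ at each complex place.

For large real $t$, choose $\rho_i=\rho_i(t)\in\cO$ at bounded distance from
$(t^{w_i^{(v)}})_v\in K_\infty$. Choose $y_j(t)\in\cO$ at bounded distance from $b_j\rho_{i_j}$,
and put $p(t):=\prod_j\tilde f_{i_j}(y_j(t))$. Then $\delta_\rho^{-1}p(t)\to p$. By the
description of $Z_v^*$, there are $\nu(t)\in Z(K_\infty)$ with
$\delta_\rho^{-1}\nu(t)\to\omega p$. Multiplying $\nu(t)$ by an element of a fixed compact set
does not affect this limit, so we may take $\nu(t)\in\Gamma\cap Z(K)$. Then
$$\epsilon(t):=\nu(t)p(t)^{-1}\Omega(\rho)^{-1}\in\Gamma,\qquad
\delta_\rho^{-1}\epsilon(t)\to1.$$
Let $R$ be $\cO$ or $K$, and let $x\in R$. For sufficiently large $t$,
Proposition~\ref{global} shows that
$$\tilde f_i(x)^{-1}\nu(t)=\tilde f_i(x)^{-1}\epsilon(t)\Omega(\rho)\cdot p(t)$$
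is a product of at most $M_1:=M+l$ elements of $\tilde S(R)$. Applying $\pi$, we see that
$f_i(x)^{-1}$ is a product of at most $M_1$ elements of $S:=S(R)$, where $M_1$ is independent
of $x$.

Thus each element of $S$ begins a positive word of length at most $M_1+1$ with value $1$.
Repeating this word, we get $S^{-1}\subseteq S^{L-1}$ for $L:=(M_1+1)!$. Apply
Theorem~\ref{easier} to $f_1(x_1)\cdots f_n(x_n)$, and put $L':=nNL$. Then
$$\langle f_1(R)\cdots f_n(R)\rangle_0\subseteq S^{nN}S^{-nN}\subseteq S^{L'}.$$
For $R=K$, Lemma~\ref{index} gives (b). For $R=\cO$, it shows that $S^{L'}$ contains a normal
subgroup $\Gamma_0$ of finite index in $\cG(\cO)$, and we finish as in \cite[\S4]{LN}. The images
of the sets $S^{jL'}$ in $\cG(\cO)/\Gamma_0$ increase with $j$, so they stabilize at a subgroup.
For large $j$, the set $S^{(j+1)L'}\supseteq S^{jL'}\Gamma_0$ is the inverse image of that
subgroup. This proves (a).
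\end{proof}

The local proposition uses a known fact about semigroups (see \cite{La}), whose proof we include.

\begin{lem}
\label{halfspace}
Let $\Pi$ be a subsemigroup with non-empty interior of a connected, simply connected nilpotent
Lie group $H$. If no non-zero character of $H$ is non-negative on $\Pi$, then $\Pi=H$.
\end{lem}

\begin{proof}
If $H$ is a vector group, finitely many elements of $\Pi$ generate $H$ as a convex cone, so
every point is within bounded distance of $\Pi$. Also $\Pi$ contains arbitrarily large balls.
Hence $\Pi=H$.

Otherwise, let $C$ be the last non-trivial term of the lower central series. By induction
$\Pi C=H$, so $\Pi\cap C$ has non-empty interior in $C$. Let $\ell$ be a non-zero linear form on
$C$. There are $a,b\in H$ with $[a,b]:=aba^{-1}b^{-1}\in C$ and $\ell([a,b])<0$. Multiplying by
elements of $C$, we may assume $a,b\in\Pi$, and we choose $a',b'\in\Pi$ with $aa',bb'\in C$. For
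large $N$, the form $\ell$ is negative at
$$a^Nb^N{a'}^N{b'}^N=[a,b]^{N^2}(aa')^N(bb')^N\in\Pi\cap C.$$
By the vector case $C\subseteq\Pi$, and so $\Pi=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
We work over $K_v$. The part of $\ff/\fz^*$ of weight $a$ is $\pi(\ff_{\ge a})/\pi(\ff_{>a})$.
The homogeneous characters $\chi$ of $F(K_v)/Z_v^*$ of weight $a$ are therefore those induced by
forms $\lambda$ satisfying condition (1) of Definition~\ref{obstructed}. The polynomial in
condition (2) is $\chi(g_1(x_1)\cdots g_n(x_n))$, and it is zero only if $\chi=0$. So $w$ is
obstructed exactly when some non-zero homogeneous character is non-negative on $\Pi_v$.

Suppose $w$ is unobstructed. Since $\Pi_v$ is stable under $\delta_t$, the top homogeneous
component of a character which is non-negative on $\Pi_v$ has the same property. So the only
such character is $0$. By Theorem~\ref{main} and Lemma~\ref{index}, some product of copies of
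the $g_i$ in independent variables is surjective over $\C$. It is then a submersion at some real
point, so $\Pi_v$ has non-empty interior. Apply Lemma~\ref{halfspace} to $F(K_v)/Z_v^*$.
\end{proof}

For the global proposition we need to control the size of the arguments in a word. We write
$z=O(u)$ if $|z|_v\le C|u|_v$ for all $v$, where $C$ depends only on $B$ and the data fixed above.

\begin{lem}
\label{short}
Let $B\subset F(K_\infty)$ be compact. For every scale $\rho$, each
$\epsilon\in\Gamma\cap\delta_\rho B$ is a word in elements $\tilde f_i(z)$ with $z\in\cO$ and
$z=O(\rho_i)$, of length bounded independently of $\rho$ and $\epsilon$.
\end{lem}

\begin{proof}
Call such words \emph{short}. A short word lies in $\delta_\rho B'$ for a compact set $B'$
independent of $\rho$. Let $(F_j)$ be the lower central series. Since we may enlarge $B$ at each
step, it suffices to show that if $\epsilon\in F_j(K)$, then $\epsilon$ is congruent to a short
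word modulo $F_{j+1}$.

Modulo $F_2$, the element $\tilde f_i(z)\tilde f_i(0)^{-1}$ is $\sum_{m\ge1}z^mY_{i,m}$. By
Lemma~\ref{polar}, $Dz_1\cdots z_mY_{i,m}$ is therefore represented by a short word if the
$z_l\in\cO$ are $O(\rho_i)$. Choose a basis of $(F_j/F_{j+1})(K)$ consisting of brackets $Y$ of
$j$ generators. For each, write $\delta_\rho Y=\rho_{i_1}\cdots\rho_{i_h}Y$. Taking commutators,
we represent $D^jz_1\cdots z_hY$ modulo $F_{j+1}$ by a short word whenever $z_l\in\cO$ and
$z_l=O(\rho_{i_l})$.

As in Lemma~\ref{index}, the image of $\Gamma\cap F_j(K)$ contains $\bigoplus_YD^j\cO Y$ with
finite index. After multiplying by one of finitely many fixed words, we may thus assume
$\epsilon\equiv\sum_YD^ja_YY$ with $a_Y\in\cO$ and $a_Y=O(\rho_{i_1}\cdots\rho_{i_h})$. Choose
$a'\in\cO$ with $a_Y/\rho_{i_1}-a'=O(1)$. Then $a_Y=z+\rho_{i_1}a'$, with $z=O(\rho_{i_1})$ and
$a'=O(\rho_{i_2}\cdots\rho_{i_h})$. Continuing in this way, we write $a_Y$ as a sum of $h$
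products $z_1\cdots z_h$ of the kind just treated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{global}]
By Lemma~\ref{short}, there are constants $L,C$ such that $\tilde f_i(x)^{-1}\epsilon$ is a word
of length at most $L$ in $nL$ letters $\tilde f_j(z_{j,l})$, $1\le j\le n$, $1\le l\le L$, where
$z_{j,l}\in R$ and $|z_{j,l}|_v\le C|\rho_j|_v$. By Lemma~\ref{ore}, there is one fixed positive
word $V(z)$ in these letters such that $\tilde f_i(x)^{-1}\epsilon V(z)$ is always a positive
word in them of bounded length.

By Siegel's theorem \cite[Theorem VI]{Si}, there is $s$ such that every totally positive element
of sufficiently large norm in the subring of $\cO$ generated by squares is a sum of $s$ squares
in $\cO$. That subring contains $2\cO$. So there is a positive integer $D_1$ such that $D_1^2a$
is a sum of $s$ squares in $R$ for every non-zero totally positive $a\in R$; for $R=K$ one first
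clears denominators by a square. Fix an integer $C_1$ with $C_1^2>LC^2$, and apply this to
$a=C_1^2\rho_j^2-\sum_lz_{j,l}^2$. Listing each $z_{j,l}$ a total of $D_1^2$ times, we extend
$(z_{j,1},\ldots,z_{j,L})$ to a vector $z_j\in R^m$, $m:=D_1^2L+s$, with
$$q(z_j)=(D_1C_1\rho_j)^2.$$

Regard $V$ as a polynomial in $z=(z_1,\ldots,z_n)$, and apply Proposition~\ref{hilbert} to the
$n$ blocks of variables in turn. At the $j$th step, the coefficient ring is
$K[q(z_1),\ldots,q(z_{j-1}),z_{j+1},\ldots,z_n]$. We obtain block diagonal integer matrices
$A_2,\ldots,A_h$ such that
$$\Theta(z):=V(z)V(A_2z)\cdots V(A_hz)$$
depends only on $q(z_1),\ldots,q(z_n)$. Let $\Omega(\rho)$ be the value of $\Theta$ at the
vectors $(D_1C_1\rho_j,0,\ldots,0)$. This is a fixed word in elements $\tilde f_j(a\rho_j)$ with
$a\in\Z$. So it lies in $\Gamma$, and $\delta_\rho^{-1}\Omega(\rho)$ converges by \eqref{limit}.
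Finally, $\Omega(\rho)=\Theta(z)$ for the vectors $z_j$ constructed above, so
$$\tilde f_i(x)^{-1}\epsilon\,\Omega(\rho)
=\bigl(\tilde f_i(x)^{-1}\epsilon V(z)\bigr)V(A_2z)\cdots V(A_hz)$$
is a positive word in $\tilde S(R)$ of bounded length.
\end{proof}

\section{Groups which are not unipotent}

Van der Kallen \cite{vdK} proved that $\SL_3(\C[t])$ is not boundedly generated by elementary
matrices. We adapt his method, which combines the equality $K_2(\C[t])=K_2(\C)$ with the rank of
a differential form, to obtain a converse to Theorem~\ref{main}.

\begin{thm}
\label{converse}
Let $f\colon\A^r\to\GL_k$ be a morphism over $\C$ with $f(0)=1$. The following are equivalent.
\begin{itemize}
\item[(a)] The image of $f$ lies in a unipotent subgroup of $\GL_k$.
\item[(b)] There exists $M$ such that $f(R^r)^M$ is a group for every $\C$-algebra $R$.
\item[(c)] For $S=f(\C[t]^r)$, there exists $M$ such that $(S\cup S^{-1})^M$ is a group.
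\end{itemize}
\end{thm}

We use three facts from algebraic $K$-theory \cite[III.5 and V.6]{We}. For any ring $R$, the
Steinberg group $\St(R)$ is the universal central extension of the elementary subgroup of the
stable group $\GL(R)$, with kernel $K_2(R)$. For a field $\kappa$, we have
$K_1(\kappa[x_1,\ldots,x_r])=K_1(\kappa)$ and $K_2(\kappa[t])=K_2(\kappa)$.

\begin{proof}
A unipotent subgroup is conjugate into $\cU_k$, so (a) implies (b) by Theorem~\ref{main}.
Clearly (b) implies (c).

Assume (c). Let $\kappa\subset\C$ be a countable algebraically closed field over which $f$ is
defined, and let $G$ be the connected $\kappa$-group generated by its image. Let $h$ be a product
of copies of $f(x)f(x')^{-1}$ in independent variables. With enough copies, $h$ is dominant onto
$G$, and its set of values over $\C[t]$ is $\langle S\rangle$. Choose a $\kappa$-point $x_0$ at
which $h$ is a submersion, and replace $f$ by $h(x+x_0)h(x_0)^{-1}$, changing $r$ accordingly.
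We may thus assume that $f(\C[t]^r)$ is a group, that $f(0)=1$, and that $df_0$ maps onto the Lie
algebra of $G$. Suppose $G$ is not unipotent. Then it contains a non-trivial torus, so there is
$u\in\kappa^r$ such that $df_0(u)$ has integer eigenvalues, not all zero. In particular,
$\tau:=\tr(df_0(u)^2)\ne0$.

For a $\kappa$-algebra $R$, the function
$$c(g,g'):=\tr\bigl(g^{-1}dg\wedge dg'\,{g'}^{-1}\bigr)\in\Omega^2_{R/\kappa}$$
is a normalized $2$-cocycle on $\GL(R)$, by the Leibniz rule. It defines a central extension of
$\GL(R)$, to which the map $\St(R)\to\GL(R)$, $\alpha\mapsto\bar\alpha$, lifts uniquely. So there
is a map $\eta\colon\St(R)\to\Omega^2_{R/\kappa}$, natural in $R$, with
$$\eta(\alpha\beta)=\eta(\alpha)+\eta(\beta)+c(\bar\alpha,\bar\beta).$$
Since $f(0)=1$, the class of $f$ in $K_1(\kappa[x])$ is trivial. Hence $f$ lifts to some
$\hat f\in\St(\kappa[x])$, which we normalize so that $\hat f(0)=1$. Consider the $2$-form
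$$\eta_N:=\eta\bigl(\hat f(x^{(1)})\cdots\hat f(x^{(N)})\bigr)$$
on $\A^{rN}$. Let $u_l$ be the tangent vector at the origin which is $u$ in the $l$th block and
$0$ elsewhere. The formula for $c$ gives $\eta_N(u_l,u_{l'})=\tau$ for $l<l'$. An alternating
matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Taking
$N=2r+2$, we conclude that $\eta_N^{r+1}\ne0$.

Choose $a=(a^{(1)},\ldots,a^{(N)})\in\C^{rN}$ with coordinates algebraically independent over
$\kappa$. The pullback $\eta_N(a)\in\Omega^2_{\C/\kappa}$ then satisfies $\eta_N(a)^{r+1}\ne0$.
As $f(\C[t]^r)$ is a group, there is $y(t)\in\C[t]^r$ such that
$$\alpha(t):=\hat f(ta^{(1)})\cdots\hat f(ta^{(N)})\qquad\text{and}\qquad\beta(t):=\hat f(y(t))$$
have the same image in $\GL(\C[t])$. So $\alpha^{-1}\beta\in K_2(\C[t])=K_2(\C)$, and its values
at $t=0$ and $t=1$ agree. This says that $\beta(1)=\alpha(1)\beta(0)$, where
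$\beta(0)\in K_2(\C)$. Applying $\eta$, we get
$$\eta_N(a)=\eta_1(y(1))-\eta_1(y(0)).$$
The right side involves only the $2r$ differentials of the coordinates of $y(0)$ and $y(1)$. Its
$(r+1)$st exterior power is therefore zero, a contradiction.
\end{proof}

\end{document}
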